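# Content-Addressable Memories and Unions of Paired Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Write $[q\rangle=\{0,1,\ldots,q-1\}$. Roth determined how many cells of a content-addressable memory (CAM) are needed to implement equality tests, non-equality tests, one-sided and two-sided threshold tests, and arbitrary Boolean functions on $[q\rangle$, for six choices of input and state alphabets.

We give a shorter, self-contained proof of all these values, including the exceptional ones for one and two cells. A cell is viewed as a pair of subsets of $[q\rangle$, and the zero set of each function has to be a union of such subsets. The bounds for threshold tests then come from counting the largest and smallest elements of the subsets.

## I. Introduction

Throughout, $[a:b]$ is the set of integers $z$ with $a\le z\le b$, and $[b\rangle=[0:b-1]$. We use three nested alphabets,
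$$
\mathbb B_\circ=\{0,1\},\qquad \mathbb B_\ast=\{0,1,\ast\},\qquad \mathbb B_\bullet=\{0,1,\ast,\bullet\}.
$$
A CAM cell with *input* $u$ and *state* $\vartheta$ outputs $\mathrm T(u,\vartheta)=1$ if $u=\ast$, or $\vartheta=\ast$, or $u=\vartheta\in\{0,1\}$. Otherwise it outputs $0$. A row of $n$ cells outputs $\mathrm T(\mathbf u,\boldsymbol\vartheta)=\bigwedge_{j\in[n\rangle}\mathrm T(u_j,\vartheta_j)$.

Let $\mathcal F_q$ be the set of all functions $[q\rangle\to\{0,1\}$, and let $\alpha,\beta\in\{\circ,\ast,\bullet\}$. A family $\Phi\subseteq\mathcal F_q$ is *$n$-cell implementable under Scenario $(\alpha\beta)$* if there are mappings $\mathbf u:[q\rangle\to\mathbb B_\alpha^n$ and $\boldsymbol\vartheta:\Phi\to\mathbb B_\beta^n$ with
$$
f(x)=\mathrm T(\mathbf u(x),\boldsymbol\vartheta(f))\qquad\text{for all } f\in\Phi,\ x\in[q\rangle .
$$

Roth [7] introduced this notion with a view to evaluating decision trees in a CAM [5], so the families of interest consist of comparisons. As $t$ ranges over $[q\rangle$, the indicator functions of
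$$
x=t,\qquad x\ne t,\qquad x\ge t,\qquad x\le t
$$
form the families $\mathcal E_q$, $\mathcal N_q$, $\mathcal G_q$, and $\mathcal L_q$, respectively.

### A. Summary of results

We reprove the main result of [7], which appears there as Table II.

**Theorem 1 (Roth).** *Let $n\ge1$ and $q\ge2$. A family in Table I is $n$-cell implementable under a listed scenario if and only if $q$ does not exceed the corresponding entry.*

**Table I.** Bounds on $q$. Here $M_n=\binom{n}{\lfloor n/3\rfloor}2^{\lceil 2n/3\rceil}$.

| $\Phi$ | $(\ast\circ)$ | $(\circ\ast)$ | $(\ast\ast)$ | $(\bullet\ast)$ | $(\ast\bullet)$ | $(\bullet\bullet)$ |
|---|---|---|---|---|---|---|
| $\mathcal E_q$ | $2^n$ | $2^n$ | $2^n$ | $M_n$ | $M_n$ | $\binom{2n}{n}$ |
| $\mathcal N_q$ | $\max\{n,2\}$ | $\max\{n,2\}$ | $2n$ | $2n$ | $2n$ | $2n$ |
| $\mathcal G_q$ or $\mathcal L_q$ | $n+1$ | $n+1$ | $2n$ if $n\le2$; $2n+1$ if $n\ge3$ | $2n+1$ | $2n+1$ | $2n+1$ |
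| $\mathcal G_q\cup\mathcal L_q$ | $n$ | $n+1$ | $\max\{2n-1,2\}$ | $\max\{2n-1,2\}$ | $2n$ | $2n$ |
| $\mathcal F_q$ | $n$ | $n$ | $n$ | $n$ | $2n$ | $2n$ |

The only earlier proof that we know of is the one in [7]. It works with the words $\boldsymbol\vartheta(f)$. For threshold functions, it brings these words to a normal form and tracks where each coordinate changes. It then needs an induction with several cases for $\mathcal G_q\cup\mathcal L_q$, and an appendix for $n\le2$. We eliminate the words $\boldsymbol\vartheta(f)$ and argue with subsets of the domain, after which those parts take a few lines each.

Several ingredients come from earlier work.

- Splitting a cell into two halves is noted in [7, Remark 1]. It is akin to the correspondence between subcubes and biclique covers (see [6]). Generating intervals as unions of few sets, without any pairing, was studied by Győri [2].
- The constructions are those of [7] written as sets, except that the one in Section V is a symmetric variant.
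- For $\mathcal E_q$ we follow [7] in using Lubell's chain argument [3]. Baker [1] gives a general theorem of this kind.
- The pigeonhole step for $\mathcal N_q$ is taken from [7], where it is traced to Natschläger and Schmitt [4].
- The merging of two points in Section VI is Roth's idea. In terms of sets it needs no case analysis.

No result from these papers is assumed. Sections II–VI establish the five rows of Table I in order, and Section VII compares the two proofs.

### B. Some simple observations

Enlarging an alphabet preserves implementability. So does decreasing $q$ in any row of Table I, by restricting the functions to the smaller domain. The reflection $x\mapsto q-1-x$ exchanges $\mathcal G_q$ and $\mathcal L_q$.

For $\mathcal E_q$, $\mathcal N_q$, and $\mathcal G_q$, Scenarios $(\alpha\beta)$ and $(\beta\alpha)$ are equivalent. Indeed, $\mathrm T$ is symmetric, so we may exchange the roles of $x$ and $t$, reflecting both in the case of $\mathcal G_q$. For these three families we therefore omit $(\ast\circ)$ and $(\bullet\ast)$.

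The *zero set* of $f$ is $f^{-1}(0)$. The following lemma will be used throughout without further mention.

**Lemma 2.** *A family $\Phi\subseteq\mathcal F_q$ is $n$-cell implementable under Scenario $(\alpha\beta)$ if and only if there are $n$ pairs $(A_j,B_j)$ of subsets of $[q\rangle$, called* blocks, *such that the zero set of every $f\in\Phi$ is a union of blocks, subject to these rules:*

| Symbol | As $\alpha$: the two blocks of a pair are | As $\beta$: a union takes from each pair |
|---|---|---|
| $\circ$ | complementary | exactly one block |
| $\ast$ | disjoint | at most one block |
| $\bullet$ | arbitrary | any number of blocks |

*Proof.* Put
$$
A_j=\{x: u_j(x)\in\{1,\bullet\}\},\qquad B_j=\{x:u_j(x)\in\{0,\bullet\}\}.
$$
Choosing $\mathbf u$ is the same as choosing these pairs, and the input alphabet imposes exactly the first rule. In state $0$, $1$, $\ast$, or $\bullet$, cell $j$ outputs $0$ precisely on $A_j$, $B_j$, $\emptyset$, or $A_j\cup B_j$, respectively. This gives the second rule. Finally, a row outputs $0$ exactly when one of its cells does. ∎

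Blocks are counted by position, so there are always $2n$ of them. The empty union is $\emptyset$. Our bounds for threshold functions rest on one evident fact:

$$
\textit{The maximum of a nonempty union of blocks is the maximum of one of those blocks.}\tag{1}
$$

The same holds for minima.

**Proposition 3.** *Every $\Phi\subseteq\mathcal F_q$ is $n$-cell implementable under all scenarios of Table I when $q\le n$, and under $(\ast\bullet)$ and $(\bullet\bullet)$ when $q\le2n$.*

*Proof.* For $q=n$, use the pairs $(\{j\},\emptyset)$ under $(\ast\circ)$, and the pairs $(\{j\},[q\rangle\setminus\{j\})$ under $(\circ\ast)$. For $q=2n$, use
$$
(\{2j\},\{2j+1\}),\qquad j\in[n\rangle. \tag{2}
$$
In each case, write a zero set as the union of its singletons. ∎

## II. The family $\mathcal E_q$

**Proposition 4.** *Under $(\circ\ast)$ or $(\ast\ast)$, the family $\mathcal E_q$ is $n$-cell implementable if and only if $q\le2^n$.*

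*Proof.* For sufficiency, write $x$ and $t$ in binary.

For necessity, regard words in $\mathbb B_\ast^n$ as subcubes of $\{0,1\}^n$, so that $\mathrm T=1$ means that two subcubes meet. Let $\boldsymbol\vartheta(t)$ be the state for the test $x=t$, and pick a point $p_t\in\mathbf u(t)\cap\boldsymbol\vartheta(t)$. If $p_x=p_t$, then $\mathbf u(x)$ meets $\boldsymbol\vartheta(t)$, so $x=t$. The $q$ points are therefore distinct. ∎

**Proposition 5.** *The family $\mathcal E_q$ is $n$-cell implementable under $(\ast\bullet)$ if and only if $q\le M_n$, and under $(\bullet\bullet)$ if and only if $q\le\binom{2n}{n}$.*

*Proof.* Label the $2n$ blocks, and let $S_x$ be the set of labels of the blocks containing $x$. The sets $S_x$ can be chosen freely from a collection $\mathcal P$. Under $(\bullet\bullet)$, it consists of all sets of labels. Under $(\ast\bullet)$, it consists of those with at most one label from each pair.

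The zero set $[q\rangle\setminus\{t\}$ is a union of blocks exactly when each $x\neq t$ lies in a block that misses $t$, that is, when $S_x\not\subseteq S_t$. So an implementation amounts to $q$ pairwise incomparable members of $\mathcal P$.

Let $N_k$ be the number of $k$-element members of $\mathcal P$, and let $N=\max_kN_k$. Members of equal size are incomparable, so $q=N$ is attainable.

Conversely, grow a random maximal chain from $\emptyset$, each time adding a label chosen uniformly among those that keep the set in $\mathcal P$. By symmetry, all $k$-element members are equally likely to be visited. Hence each $S_x$ is visited with probability at least $1/N$. These $q$ events are disjoint, so $q\le N$.

Under $(\bullet\bullet)$ we have $N_k=\binom{2n}{k}$, so $N=\binom{2n}{n}$. Under $(\ast\bullet)$ we have $N_k=2^k\binom nk$. The ratio $N_k/N_{k-1}=2(n-k+1)/k$ is at least $1$ exactly when $k\le\lceil 2n/3\rceil$, so $N=M_n$. ∎

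## III. The family $\mathcal N_q$

The zero sets are now the singletons, and each of them must itself be a block.

**Proposition 6.** *The family $\mathcal N_q$ is $n$-cell implementable under $(\circ\ast)$ if and only if $q\le\max\{n,2\}$, and under $(\ast\ast)$, $(\ast\bullet)$, or $(\bullet\bullet)$ if and only if $q\le2n$.*

*Proof.* There are $2n$ blocks, so $q\le2n$. The pairs (2) attain this bound under $(\ast\ast)$.

If $q>n$, then some pair consists of two singletons. Under $(\circ\ast)$ they are complementary, so $q=2$. Sufficiency under $(\circ\ast)$ follows from Proposition 3, or from the pair $(\{0\},\{1\})$ when $n=1$. ∎

## IV. The family $\mathcal G_q$

The zero sets are $\emptyset$ and the proper prefixes $[0:t]$, where $0\le t\le q-2$. By (1),

$$
\textit{each of } 0,1,\ldots,q-2 \textit{ is the maximum of a block.}\tag{3}
$$

**Proposition 7.** *Under $(\circ\ast)$, the family $\mathcal G_q$ is $n$-cell implementable if and only if $q\le n+1$.*

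*Proof.* One block of each pair contains $q-1$, so (3) gives $q-1\le n$. For $q=n+1$, every nonempty zero set is a block of one of the pairs
$$
([0:j],\,[j+1:n]),\qquad j\in[n\rangle. \tag{4}
$$
∎

**Proposition 8.** *Under $(\ast\ast)$, $(\ast\bullet)$, or $(\bullet\bullet)$, the family $\mathcal G_q$ is $n$-cell implementable if and only if $q\le 2n+1$, except that under $(\ast\ast)$ with $n\le2$ the condition is $q\le2n$.*

*Proof.* For sufficiency, let $q=2n+1$ and take the disjoint pairs
$$
A_j=[0:j],\qquad B_j=[j+1:j+n],\qquad j\in[n\rangle .
$$
The nonempty zero sets are the sets $A_j$ and $A_{n-1}\cup B_j$. Only the longest one, $A_{n-1}\cup B_{n-1}$, uses both blocks of a pair, which $(\ast\bullet)$ permits. Under $(\ast\ast)$ with $n\ge3$, write it instead as $A_1\cup B_0\cup B_{n-1}$. Under $(\ast\ast)$ with $n\le 2$, restrict the domain to $[2n\rangle$, where this zero set is not needed.

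For necessity, (3) gives $q-1\le2n$. It remains to exclude $q=2n+1$ under $(\ast\ast)$ when $n\le2$. In that case the $2n$ blocks are nonempty, and their maxima are $0,\ldots,2n-1$, each occurring once. Order each pair so that $\max A_j<\max B_j=:b_j$.

By (1), the zero set $[0:b_j]$ must use $B_j$, so it cannot use $A_j$. Yet it contains $A_j$, which is disjoint from $B_j$. Hence $A_j$ is covered by blocks with maxima below $b_j$, at most one from each of the other pairs.

For $n=1$ this is impossible. For $n=2$, assume that $b_0<b_1$. Then $A_0\subseteq A_1$, while $A_1\subseteq A_0$ or $A_1\subseteq B_0$. So either $A_0=A_1$, although their maxima differ, or $A_0\subseteq B_0$, although they are disjoint and nonempty. ∎

## V. The family $\mathcal G_q\cup\mathcal L_q$

The zero sets are $\emptyset$ and the proper prefixes and suffixes of $[q\rangle$. In particular, $\{q-1\}$ is a zero set. By (1), (3), and reflection,

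$$
\textit{every point of } [q\rangle \textit{ is the maximum of some block and the minimum of some block.}\tag{5}
$$

**Proposition 9.** *The family $\mathcal G_q\cup\mathcal L_q$ is $n$-cell implementable if and only if*

- *(a) $q\le 2n$, under $(\ast\bullet)$ or $(\bullet\bullet)$;*
- *(b) $q\le n$, under $(\ast\circ)$;*
- *(c) $q\le n+1$, under $(\circ\ast)$.*

*Proof.* By (5), at least $q$ blocks are nonempty, so $q\le2n$. Under $(\ast\circ)$, the zero set $\emptyset$ forces an empty block in every pair, so $q\le n$. Proposition 3 attains both bounds. In (c), necessity follows from Proposition 7, and sufficiency from the pairs (4). ∎

**Proposition 10.** *Under $(\ast\ast)$ or $(\bullet\ast)$, the family $\mathcal G_q\cup\mathcal L_q$ is $n$-cell implementable if and only if $q\le\max\{2n-1,2\}$.*

*Proof.* We already know that $q\le 2n$, so suppose that $q=2n$. By (5), the maxima of the $2n$ blocks run through $[q\rangle$ exactly once, and so do their minima. Therefore
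$$
\sum_{\text{blocks }K}(\max K-\min K)=0,
$$
and every block is a singleton. The prefix of size $2n-1$ is a union of at most $n$ blocks, so $n=1$. This proves necessity.

Sufficiency for $n=1$ follows from Proposition 9(c). For $n\ge2$, put $m=n-1$ and shift the $2n-1$ points of the domain to $[-m:m]$. Take the $n$ disjoint pairs
$$
([-m:0],\{m\}),\qquad(\{-m\},[0:m]),\qquad(\{-i\},\{i\})\quad\text{for }1\le i<m .
$$
For $t<0$, the prefix $[-m:t]$ is a union of negative singletons. For $0\le t<m$, it is the union of $[-m:0]$ and the singletons $\{1\},\ldots,\{t\}$. Neither union uses a pair twice. The construction is invariant under $x\mapsto-x$, so the suffixes are obtained as well. ∎

## VI. The whole set $\mathcal F_q$

**Proposition 11.** *The set $\mathcal F_q$ is $n$-cell implementable under $(\ast\bullet)$ or $(\bullet\bullet)$ if and only if $q\le2n$, and under the other four scenarios of Table I if and only if $q\le n$.*

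*Proof.* Proposition 3 gives sufficiency, and Proposition 6 gives $q\le2n$. The other four scenarios are restrictions of $(\bullet\ast)$, so it suffices to prove the following claim.

*If every subset of a finite set $X$ is a union of blocks from $n$ given pairs, with at most one block from each pair, then $|X|\le n$.*

We use induction on $n$. For $n=0$ the only union is $\emptyset$. Let $n\ge1$ and suppose that $|X|>n$. Every singleton is a block, so some pair is $(\{x\},\{y\})$ with $x\ne y$. Let $\pi:X\to X\setminus\{y\}$ send $y$ to $x$ and fix all other points. Discard that pair, and replace the other blocks by their images under $\pi$.

Given $Z\subseteq X\setminus\{y\}$, write $\pi^{-1}(Z)$ as a union of the original blocks, at most one from each pair. This union contains both $x$ and $y$, or neither. Discarding the pair removes at most one of these two points, so the image of the union is still $Z$. Thus $X\setminus\{y\}$ satisfies the hypothesis with $n-1$ pairs. By induction $|X|-1\le n-1$, a contradiction. ∎

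Propositions 4–11 cover every entry of Table I, which proves Theorem 1.

As pointed out in [7], Proposition 11 also says that the Boolean monomials in $n$ variables have VC dimension $n$ when evaluated on $\mathbb B_\bullet^n$. The case of binary evaluation points is due to [4].

## VII. Discussion

The largest saving is in the two threshold rows. Fact (1) replaces the normal forms in [7, Propositions 11 and 16]. Comparing the sum of the maxima with the sum of the minima replaces the induction in [7, Proposition 15]. One covering observation replaces the case check in [7, Appendix A].

In the other three rows, the underlying ideas are Roth's and the gain comes from Lemma 2. The two antichain bounds for $\mathcal E_q$ become a single argument, and the bounds for $\mathcal N_q$ become a count of singletons. The induction for $\mathcal F_q$ no longer needs an auxiliary operation on symbols or its three cases.

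The supplementary results of [7] on proper subsets of $\mathcal F_q$ (Propositions 20–22 there) are not part of Theorem 1 and are not treated here.
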